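# A short proof of the propagating terrace theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducrot, Giletti and Matano proved that solutions of a spatially periodic reaction–diffusion equation with Heaviside data converge to a unique minimal propagating terrace. Their only assumption is that the upper state attracts one compactly supported datum. We give a short proof of the full theorem. A $2\times2$ determinant replaces zero-number theory. One explicit supersolution shows that the platforms are finite in number, isolated from below and stable from below. It also bounds their number.

## 1. The theorem

Consider
$$u_t=u_{xx}+f(x,u),\qquad x\in\mathbb R, \tag{E}$$
where $f\in C^1(\mathbb R^2)$, $f(x+L,u)=f(x,u)$ and $f(x,0)=0$. "Periodic" means $L$-periodic in $x$. Let $p>0$ be a periodic steady state. The only hypothesis is the following.

**(H)** Some solution $\underline u$ with compactly supported datum $0\le u_0<p$ converges to $p$ locally uniformly as $t\to\infty$.

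We take $u_0$ continuous; the remark at the end of Section 6 removes this convention. All solutions considered lie between $0$ and $p$. A solution is *entire* if it is defined for all $t\in\mathbb R$. We use the definitions of [4].

- An entire solution $v$ is *steeper* than an entire solution $V$ if $v(t_1,x_1)=V(t_2,x_1)$ implies that either $v(\cdot+t_1,\cdot)\equiv V(\cdot+t_2,\cdot)$ or $v_x(t_1,x_1)<V_x(t_2,x_1)$.
- A *pulsating wave* connecting a periodic steady state $q$ to another one $r$ is an entire solution $U$ with $U(t+T,x+L)=U(t,x)$ for some $T>0$, such that $U(-\infty,\cdot)=q$ and $U(+\infty,\cdot)=r$ locally uniformly. Its *speed* is $L/T$.
- A *terrace* consists of periodic steady states $p=p_0>\dots>p_N=0$, called *platforms*, and pulsating waves $U_k$ connecting $p_k$ to $p_{k-1}$, with speeds $0<c_1\le\dots\le c_N$.
- A terrace is *minimal* if its platforms belong to every terrace and each $U_k$ is steeper than every pulsating wave connecting $p_k$ to $p_{k-1}$.
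- A periodic steady state $r$ is *isolated from below* if it is not a uniform limit of other periodic steady states $q\le r$. It is *stable from below* if it is Lyapunov stable in $L^\infty$ under nonpositive periodic perturbations.

**Theorem** ([4, Theorems 1.10–1.12]). *Assume (H).*

**(A)** *There is a minimal terrace $((p_k),(U_k))$, unique up to a time shift of each $U_k$. Every $p_k$ and every $U_k$ is steeper than every entire solution. For $k<N$, the platform $p_k$ is isolated and stable from below.*

**(B)** *Let $a\in\mathbb R$, and let $u$ solve (E) with $u(0,\cdot)=p\,\mathbf 1_{(-\infty,a]}$. There are functions $m_k(t)=o(t)$, $1\le k\le N$, such that, with $X_k(t)=c_k(t-m_k(t))$,*
$$u(t,x+X_k(t))-U_k\big(t-m_k(t),\,x+X_k(t)\big)\to0\qquad(t\to\infty) \tag{1}$$
*locally uniformly in $x$. Put $X_0=-\infty$ and $X_{N+1}=+\infty$. For every $\varepsilon>0$ there is $C$ such that, for all large $t$ and $0\le k\le N$,*
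$$|u(t,x)-p_k(x)|\le\varepsilon\quad\text{whenever}\quad X_k(t)+C\le x\le X_{k+1}(t)-C. \tag{2}$$

**(C)** *If no periodic steady state $0<q<p$ is both isolated and stable from below, then $N=1$ and $\|u(t,\cdot)-U_1(t-m_1(t),\cdot)\|_{L^\infty(\mathbb R)}\to0$.*

The restriction to solutions between $0$ and $p$ is that of [4, Lemma 2.8 and Theorem 1.12]. It is necessary: for $f=u-u^3$ and $p=1$, the platform $0$ is not steeper than the small sign-changing steady states.

### Previous work

Comparison by steepness goes back to Kolmogorov, Petrovskii and Piskunov [11]. For $f=f(u)$, terraces were found by Fife and McLeod [5], and Poláčik [16] gave a general theory based on the phase plane.

To my knowledge, [4] contains the only previous proof of the theorem under (H) alone. The closest later results are these.

- Nadin [15] constructs steepest entire solutions in general heterogeneous media.
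- Giletti and Matano [6] allow speeds of either sign and more general steep data. They use zero-number theory and assume that a finite chain of waves joins $0$ to $p$. Under (H) they refer to [4] for such a chain. Ding and Matano [3] follow a similar scheme for time-periodic equations.
- Giletti and Rossi [7, 8] construct and study terraces in any dimension without zero numbers. In the multistable case they require finitely many stable states, all linearly stable.

### What is new

The contribution is the proof. It keeps from [4] the limit set of the Heaviside solution, the hitting times, the rough speed bounds, a first-contact argument and the final deduction of convergence. All of these are proved here. The difficult steps are replaced as follows.

| Step | In [4] | Here |
|---|---|---|
| Steepness | Zero numbers and sign words, Angenent's theorem on multiple zeros [1], approximation of discontinuous data | One determinant and the heat kernel (Lemma 1) |
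| Limits are waves or steady states | Case analysis on subsequences of hitting times, strict positivity of the time derivative | One $\liminf$ (Lemma 3) |
| Finiteness, isolation, stability | Induction on platforms, four supersolutions, periodic and Dirichlet eigenproblems, a formula for nonsymmetric principal eigenvalues [14], Matano's theorem on unstable sets [13] | One explicit supersolution (Lemma 5) and one constrained minimization (Lemma 6) |

The proof also gives a quantitative statement not contained in [4]:
$$p_{k-1}-p_k>\delta,\qquad\text{hence}\qquad N<\frac{\min p}{\delta},$$
with the explicit $\delta$ of (9).

The determinant is the device of Karlin and McGregor [9, 10]. The supersolution uses the classical harmonic coordinate of a one-dimensional diffusion. Finding a subsolution or a supersolution at each small distance from an equilibrium is an idea familiar from Dancer and Hess [2].

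From parabolic theory we use only well-posedness for bounded data, Duhamel's formula, the maximum principle and interior estimates (see, e.g., [12]).

## 2. Setup

Fix $a$ and the solution $u$ of (B). Put $P=\max p$ and $K=\max_{\mathbb R\times[0,P]}|f_u|$. The comparison principle gives
$$u(t,x+L)\le u(t,x), \tag{3}$$
$$u(t,x)\le Pe^{a-x+(1+K)t}. \tag{4}$$
For (4), note that $f(x,u)\le Ku$ and that the right side solves $w_t=w_{xx}+Kw$.

Translate $u_0$ by a multiple of $L$ so that its support lies in $(-\infty,a]$. Then $u\ge\underline u$. Since $\inf(p-u_0)>0$, hypothesis (H) provides $T_*>0$ with $\underline u(T_*,\cdot+L)\ge u_0$. Hence $\underline u(t+T_*,x+L)\ge\underline u(t,x)$, and by iteration
$$u(t+nT_*,x+nL)\ge\underline u(t,x)\qquad(t\ge0,\ n=0,1,2,\dots). \tag{5}$$

Let $\Omega$ be the set of all locally uniform limits on $\mathbb R^2$ of sequences
$$u(\cdot+t_j,\cdot+n_jL),\qquad t_j\to\infty,\quad n_j\in\mathbb Z.$$
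By interior estimates, every such sequence has a convergent subsequence, and the limits are entire solutions. The set $\Omega$ is invariant under time shifts. By a diagonal argument it is closed under locally uniform limits. It contains $0$ by (4) and $p$ by (5).

We shall show that $\Omega$ is totally ordered, that it consists of waves and steady states, and that these steady states are uniformly separated. Thus $\Omega$ itself is the terrace.

## 3. The limit set is totally ordered

An *upcrossing* of $w:\mathbb R\to\mathbb R$ is a pair $x<y$ with $w(x)<0<w(y)$. Having no upcrossing is preserved under pointwise limits. A $C^1$ function with negative derivative at each of its zeros has at most one zero and no upcrossing.

**Lemma 1.** *Let $w$ be the difference of two solutions of (E) on $t\ge0$. Suppose that $w(0,\cdot)$ has no upcrossing and is not almost everywhere zero. If $t>0$ and $w(t,x)=0$, then $w_x(t,x)<0$.*

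*Proof.* The function $W=e^{Kt}w$ solves $W_t=W_{xx}+b(t,x)W$ with $0\le b\le2K$. Let $A,B\ge0$ be the bounded solutions of this linear equation with data
$$A_0=\max(w(0,\cdot),0),\qquad B_0=\max(-w(0,\cdot),0).$$
Then $W=A-B$. Let $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. By Duhamel's formula, $A$ and $B$ are $C^1$ in $x$ for $t>0$, with $A\ge\Gamma_t*A_0$ and $B\ge\Gamma_t*B_0$. If $A_0$ or $B_0$ vanishes almost everywhere, it follows that $w$ has no zero for $t>0$. So assume that neither does.

Define
$$D(t,x,y)=A(t,x)B(t,y)-B(t,x)A(t,y).$$
The product rule gives $D_t=\Delta D+\beta D$ in the plane, where $\beta=b(t,x)+b(t,y)\ge0$. In integral form,
$$D(t)=e^{t\Delta}D(0)+\int_0^te^{(t-s)\Delta}\big[\beta(s)D(s)\big]\,ds. \tag{6}$$

Let $\mathcal C$ be the cone of bounded functions $F$ with $F(x,y)=-F(y,x)$ and $F\ge0$ on $\{x<y\}$. Since $w(0,\cdot)$ has no upcrossing, $D(0,x,y)=A_0(x)B_0(y)$ for $x<y$. Thus $D(0)\in\mathcal C$.

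Multiplication by $\beta$ preserves $\mathcal C$. So does $e^{t\Delta}$, because for $F\in\mathcal C$
$$e^{t\Delta}F(x,y)=\iint_{\xi<\eta}\big[\Gamma_t(x-\xi)\Gamma_t(y-\eta)-\Gamma_t(x-\eta)\Gamma_t(y-\xi)\big]F(\xi,\eta)\,d\xi\,d\eta,$$
and the ratio of the two products is $e^{(y-x)(\eta-\xi)/2t}>1$ when $x<y$. Picard iteration of (6) therefore gives $D(t)-e^{t\Delta}D(0)\in\mathcal C$.

This difference vanishes at $y=x$ and is nonnegative for $y>x$. Differentiating in $y$ at $y=x$, we obtain
$$(AB_x-BA_x)(t,x)\ \ge\iint_{\xi<\eta}\frac{\eta-\xi}{2t}\,\Gamma_t(x-\xi)\Gamma_t(x-\eta)A_0(\xi)B_0(\eta)\,d\xi\,d\eta\ >0.$$
The last inequality holds because the set where $A_0(\xi)B_0(\eta)>0$ has positive measure and lies in $\{\xi<\eta\}$. At a zero of $w$ we have $A=B>0$, so $W_x=A_x-B_x<0$. ∎

**Lemma 2.** *Every $v\in\Omega$ is steeper than every entire solution. Two elements of $\Omega$ that agree at one point are identical. Hence distinct elements of $\Omega$ are strictly ordered on $\mathbb R^2$.*

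*Proof.* Let $v=\lim u(\cdot+t_j,\cdot+n_jL)$ and let $V$ be entire. The function $u(0,x)-V(-t_j,x-n_jL)$ is nonnegative for $x\le a$, is nonpositive for $x>a$, and jumps at $a$. By Lemma 1, $u(t+t_j,\cdot+n_jL)-V(t,\cdot)$ has no upcrossing for $t>-t_j$. So $v(t,\cdot)-V(t,\cdot)$ has no upcrossing for any $t$.

Suppose $v\not\equiv V$. By uniqueness for the Cauchy problem, $v(s,\cdot)\not\equiv V(s,\cdot)$ for all sufficiently negative $s$. Lemma 1, started at these times, shows that $v_x<V_x$ wherever $v=V$. Applying this to all time shifts of $V$ proves steepness.

If two distinct elements $v,V$ of $\Omega$ agreed at a point, we would have both $v_x<V_x$ and $V_x<v_x$ there. ∎

## 4. Every limit is a wave or a steady state

Let $0<\alpha<p(0)$. For $nL>a$, the continuous function $t\mapsto u(t,nL)$ starts at $0$ and tends to $p(0)$. Define
$$\tau_n=\tau_n(\alpha)=\min\{t>0:\ u(t,nL)=\alpha\},\qquad u_n=u(\cdot+\tau_n,\cdot+nL).$$
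By (3), (4) and (5), there is a constant $C_\alpha$ such that
$$\tau_n\le\tau_{n+1},\qquad \frac{nL}{1+K}-C_\alpha\le\tau_n\le nT_*+C_\alpha. \tag{7}$$

Every subsequential limit of $(u_n)$ lies in $\Omega$ and equals $\alpha$ at $(0,0)$. By Lemma 2 there is only one such element of $\Omega$, which we call $v_\alpha$. Thus the whole sequence $u_n$ converges to $v_\alpha$. Again by Lemma 2, $\Omega$ consists of $0$, $p$ and the $v_\alpha$.

**Lemma 3.** *Each $v_\alpha$ is nondecreasing in $t$. It is either a periodic steady state or a pulsating wave. In the second case its speed is $L/T$, where $T=\lim(\tau_{n+1}-\tau_n)=\lim\tau_n/n$.*

*Proof.* Write $v=v_\alpha$. Since $\tau_n$ is a first hitting time, $v(-s,0)\le\alpha=v(0,0)$ for $s>0$. Lemma 2 gives $v(\cdot-s,\cdot)\le v$, so $v$ is nondecreasing in $t$.

Let $T=\liminf(\tau_{n+1}-\tau_n)$, which lies in $[0,T_*]$ by (7). Passing to the limit along a subsequence in the identity $u_{n+1}(t,x)=u_n(t+\tau_{n+1}-\tau_n,x+L)$ gives
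$$v(t,x)=v(t+T,x+L). \tag{8}$$
If $v$ is stationary, (8) shows that it is periodic. Hence all stationary elements of $\Omega$ are periodic.

Suppose $v$ is not stationary, and let $\varepsilon>0$. Then $v(\varepsilon,0)>\alpha$. Otherwise Lemma 2 would give $v(\cdot+\varepsilon,\cdot)\equiv v$, and monotonicity would make $v$ stationary. By (8),
$$u(\tau_n+T+\varepsilon,(n+1)L)\to v(T+\varepsilon,L)=v(\varepsilon,0)>\alpha.$$
So $\tau_{n+1}\le\tau_n+T+\varepsilon$ for large $n$. Therefore $\tau_{n+1}-\tau_n\to T$ and $\tau_n/n\to T$, and (7) gives $T>0$.

The monotone limits $v(\pm\infty,\cdot)$ are distinct. They are locally uniform limits of time shifts of $v$, so they are stationary elements of $\Omega$, and hence periodic. By (8), $v$ is a pulsating wave. ∎

## 5. A uniform gap below each stationary limit

Between two nearby steady states, (E) is close to a pure diffusion equation. Such an equation cannot sustain the positive speed given by (5). We now make this precise.

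Set
$$M=e^{L\sqrt{2K}},\qquad \sigma=\frac{L}{2T_*},\qquad\lambda=\frac{\sigma}{2M^4}.$$
Fix $\delta>0$ such that
$$M\delta\le\inf(p-u_0)\qquad\text{and}\qquad|f_u(x,s)-f_u(x,s')|\le\frac{\lambda\sigma}{2} \tag{9}$$
for all $x$ and all $s,s'\in[0,P]$ with $|s-s'|\le M\delta$.

**Lemma 4.** *Let $\phi>0$ be a periodic $C^2$ solution of $\phi''+(b(x)+\mu)\phi=0$, where $|b|\le K$ and $\mu$ is a constant. Then $\max\phi\le M\min\phi$.*

*Proof.* Since $\phi''$ vanishes somewhere, $|\mu|\le K$. So the periodic function $\rho=\phi'/\phi$ satisfies $\rho'+\rho^2\le2K$. Evaluating at its maximum and minimum gives $|\rho|\le\sqrt{2K}$. Now integrate over at most one period. ∎

**Lemma 5.** *Let $r\in\Omega$ be stationary. Let $q$ be a periodic $C^2$ function with $0\le q<r$ and*
$$q''+f(x,q)=\mu\,(r-q)\quad\text{for some constant }\mu\le0.$$
*Then $r-q>\delta$ everywhere.*

*Proof.* Put $\phi=r-q$ and suppose that $\min\phi\le\delta$. Lemma 4 applies with $b=(f(x,r)-f(x,q))/\phi$ and gives $\phi\le M\delta$.

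If $r=p$, then $q$ is a supersolution lying above $u_0$, by (9). So $\underline u\le q<p$ for all time, contrary to (H). We may therefore assume $r<p$.

*The supersolution.* Define
$$h(x)=L\,\frac{\int_0^x\phi^{-2}}{\int_0^L\phi^{-2}}.$$
Then $h(x+L)=h(x)+L$, $\ 0<h'\le M^2$ and $(\phi^2h')'=0$. Put
$$\gamma(t)=h^{-1}(\sigma t),\qquad z=e^{-\lambda(h(x)-\sigma t)},\qquad \bar u=q+z\phi=(1-z)q+zr.$$
In the region $x\ge\gamma(t)$ we have $0<z\le1$. On its boundary, $\bar u=r$.

The identity $(\phi^2h')'=0$ gives $2\phi'z_x+\phi z_{xx}=\lambda^2h'^2z\phi$. Since $-q''\ge f(x,q)$ and $\lambda h'^2\le\sigma/2$, in this region
$$\begin{aligned}
\bar u_t-\bar u_{xx}&=\lambda(\sigma-\lambda h'^2)\,z\phi-(1-z)q''-zr''\\
&\ge\tfrac12\lambda\sigma\,z\phi+f(x,q)+z\big[f(x,r)-f(x,q)\big].
\end{aligned}$$
By the mean value theorem, there are $s,s'\in[q(x),r(x)]$ with
$$f(x,r)-f(x,q)=\phi f_u(x,s),\qquad f(x,\bar u)-f(x,q)=z\phi f_u(x,s').$$
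Hence, by (9),
$$\bar u_t-\bar u_{xx}-f(x,\bar u)\ge z\phi\,\big[\tfrac12\lambda\sigma+f_u(x,s)-f_u(x,s')\big]\ge0\qquad\text{for }x\ge\gamma(t).$$

*First contact.* For integers $j$ with $jL>a$, let $u^j(t,x)=u(t,x+jL)$. At time $0$ this function vanishes on $x\ge\gamma(0)=0$. Since $\gamma(2nT_*)=nL$, (5) gives
$$u^j\big(2nT_*,\gamma(2nT_*)\big)\ge\underline u(nT_*,jL)\to p(0)>r(0)\qquad(n\to\infty).$$
So there is a first time $t_j>0$ at which $u^j(t,\gamma(t))=r(\gamma(t))$. By (4), $0<\min r\le Pe^{a-jL+(1+K)t_j}$, so $t_j\to\infty$ as $j\to\infty$. The comparison principle gives $u^j\le\bar u$ on $\{0\le t\le t_j,\ x\ge\gamma(t)\}$.

Write $\gamma(t_j)+jL=x_j+n_jL$ with $x_j\in[0,L)$ and $n_j\in\mathbb Z$. Evaluating $u^j(t_j,\cdot)$ at $\gamma(t_j)$ and at $\gamma(t_j)+L$ gives
$$u(t_j,x_j+n_jL)=r(x_j),\qquad u(t_j,x_j+L+n_jL)\le r(x_j)-(1-e^{-\lambda L})\min\phi.$$
Along a subsequence, $x_j\to x_*$ and $u(\cdot+t_j,\cdot+n_jL)\to v\in\Omega$. Then $v$ agrees with $r$ at $(0,x_*)$ but not at $(0,x_*+L)$. This contradicts Lemma 2. ∎

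**Lemma 6.** *Every stationary $r\in\Omega$ other than $0$ is isolated and stable from below.*

*Proof.* By Lemma 2, $r>0$. Any other periodic steady state $0\le q\le r$ satisfies $q<r$, by ODE uniqueness. Lemma 5 with $\mu=0$ gives $q<r-\delta$. This proves isolation.

For stability we find subsolutions arbitrarily close to $r$. Let $0<\varepsilon<M^{-1}\min r$. Define
$$g(x,s)=f(x,r(x))-f\big(x,\max(r(x)-s,0)\big)\qquad(s\ge0),$$
extend $g$ to be odd in $s$, and put $G(x,s)=\int_0^sg(x,s')\,ds'$. Then $|g|\le K|s|$ and $|G|\le Ks^2/2$. Minimize
$$\int_0^L\Big(\tfrac12\phi'^2-G(x,\phi)\Big)dx\quad\text{over periodic }\phi\in H^1_{\rm loc}\text{ with }\int_0^L\phi^2=L\varepsilon^2.$$
Minimizing sequences are bounded in $H^1(0,L)$, which embeds compactly in $C[0,L]$. So a minimizer $\phi$ exists. Replacing it by $|\phi|$, we may assume $\phi\ge0$. It is $C^2$ and satisfies
$$\phi''+g(x,\phi)+\mu\phi=0$$
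with a Lagrange multiplier $\mu$. A zero of $\phi$ would be a double zero and would force $\phi\equiv0$. Hence $\phi>0$. Since $\min\phi\le\varepsilon$, Lemma 4 gives $\phi\le M\varepsilon<\min r$.

Thus $q=r-\phi$ satisfies $0<q<r$ and $q''+f(x,q)=\mu(r-q)$. If $\varepsilon\le\delta$, Lemma 5 forces $\mu>0$, so $q$ is a subsolution. Every solution starting between $r-\min\phi$ and $r$ then stays between $q$ and $r$, and so within $M\varepsilon$ of $r$. As $\varepsilon$ is arbitrarily small, $r$ is stable from below. ∎

## 6. Proof of the theorem

**Existence.** By Lemmas 2, 3 and 5, the stationary elements of $\Omega$ are periodic, strictly ordered and more than $\delta$ apart. They therefore form a finite list
$$p=p_0>p_1>\dots>p_N=0,\qquad N\delta<\min p.$$
Choose $\alpha_k\in(p_k(0),p_{k-1}(0))$ and put $U_k=v_{\alpha_k}$. By Lemma 2, $p_k<U_k<p_{k-1}$, so $U_k$ is not stationary. By Lemma 3 it is a pulsating wave, nondecreasing in time. Its limits are distinct stationary elements of $\Omega$, so it connects $p_k$ to $p_{k-1}$.

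Since $\alpha_{k+1}<\alpha_k$, we have $\tau_n(\alpha_{k+1})\le\tau_n(\alpha_k)$. Thus the speeds $c_k=\lim nL/\tau_n(\alpha_k)$ are nondecreasing in $k$, and we have a terrace. Lemmas 2 and 6 give the steepness, isolation and stability claimed in (A).

**Minimality.** Only the condition on platforms remains. Let $((q_j),(V_j))$ be any terrace, and suppose that $p_k$ is none of the $q_j$. By steepness, each $p_k-q_j$ has at most one zero. Being periodic, it has none. Hence $q_j<p_k<q_{j-1}$ for some $j$.

If $V_j$ has speed $L/T'$, then as $n\to\infty$
$$V_j(0,-nL)=V_j(nT',0)\to q_{j-1}(0),\qquad V_j(0,nL)=V_j(-nT',0)\to q_j(0).$$
So $p_k-V_j(0,\cdot)$ has an upcrossing. This contradicts the steepness of $p_k$.

**Uniqueness.** By definition, any other minimal terrace has the same platforms, and its $k$-th wave and $U_k$ are each steeper than the other. Both take the value $\alpha_k$ at $x=0$ at some time. So they coincide up to a time shift. In particular, the terrace does not depend on $a$. This proves (A).

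**Convergence.** Fix $k$, let $T=L/c_k$, and take $\tau_n$ and $u_n$ at the level $\alpha_k$. For large $t$, let $n$ be the integer with $\tau_n\le t<\tau_{n+1}$, and set
$$m_k(t)=\tau_n-nT,\qquad s=t-\tau_n.$$
By Lemma 3, $m_k(t)=o(t)$ and $s$ stays bounded. Also $t-m_k(t)=s+nT$ and $X_k(t)=c_ks+nL$. By (8), the left side of (1) equals
$$u_n(s,x+c_ks)-U_k(s,x+c_ks).$$
This tends to $0$ locally uniformly in $x$, which proves (1).

Next, (8) gives $U_k(\theta,x)=U_k(\theta-jT,x-jL)$ with $j=\lfloor x/L\rfloor$. So $U_k(\theta,x)-p_{k-1}(x)\to0$ as $x-c_k\theta\to-\infty$, and $U_k(\theta,x)-p_k(x)\to0$ as $x-c_k\theta\to+\infty$. Given $\varepsilon>0$, we can thus choose $C$ such that, for all $k$ and all large $t$,
$$\begin{aligned}
U_k(t-m_k(t),x)&\ge p_{k-1}(x)-\varepsilon/2&&\text{for }x\le X_k(t)-C,\\
U_k(t-m_k(t),x)&\le p_k(x)+\varepsilon/2&&\text{for }x\ge X_k(t)+C.
\end{aligned} \tag{10}$$
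By (1), for large $t$ we have $u\ge p_{k-1}-\varepsilon$ on $[X_k-C-L,X_k-C]$ and $u\le p_k+\varepsilon$ on $[X_k+C,X_k+C+L]$. By (3), the first inequality extends to all $x\le X_k-C$ and the second to all $x\ge X_k+C$. Together with $0\le u\le p$, this proves (2), and hence (B).

**A single wave.** If $N\ge2$, then $0<p_1<p$ is isolated and stable from below. So the hypothesis of (C) forces $N=1$. Uniform convergence follows from (1) on $|x-X_1(t)|\le C$, and from (2) and (10) elsewhere. ∎

**Remark (measurable $u_0$).** Continuity of $u_0$ served only to give $\inf(p-u_0)>0$ and the time $T_*$. If $u_0$ is merely measurable, both facts hold for $\underline u(1,\cdot)$ instead.

Indeed, if $u_0$ is supported in $[-R,R]$, then
$$\underline u(1,\cdot)\le e^KP\,\Gamma_1*\mathbf 1_{[-R,R]}.$$
With the strong maximum principle, this gives $\inf(p-\underline u(1,\cdot))>0$. For all large $T$, hypothesis (H) and the bound $f\ge-Ku$ give
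$$\underline u(T+1,\cdot+L)\ge\tfrac12e^{-K}(\min p)\,\Gamma_1*\mathbf 1_{[-R-1,R+1]}.$$
This lower bound exceeds the preceding upper bound outside a compact interval independent of $T$. On that interval, (H) gives $\underline u(T+1,\cdot+L)\ge\underline u(1,\cdot)$ for large $T$.

So (5) holds for a suitable $T_*$ and all $t\ge1$, which is all that the proof needs. One then replaces $u_0$ by $\underline u(1,\cdot)$ in (9) and in the case $r=p$ of Lemma 5.
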